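\documentclass[fleqn]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\SLNA}{\ensuremath{\mathbf{SLNA}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Glob}{\mathcal{G}}
\newcommand{\Sep}{\mathop{\circledast}\limits}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Vis}{\mathrm{Vis}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\dat}{\mathrm{dat}}
\newcommand{\Top}{\mathrm{top}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\True}{\mathrm{True}}
\newcommand{\pr}[1]{\mathrm{#1}}
\newcommand{\fd}[1]{\mathsf{#1}}

\title[Entailments of Symbolic Heaps with Nested Arrays]{Decidability for Entailments of Symbolic Heaps with Nested Arrays and Inductive Definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

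\begin{document}

\begin{abstract}
We prove that entailment is decidable for a system of symbolic heaps in which arrays and user-defined inductive predicates are nested in each other. Its rules may contain the iterated separating conjunction over Presburger-definable index sets, Presburger constraints on indices, sizes and stored integers, and pointer arithmetic with constant offsets. The system describes hash tables, trees of unbounded fan-out, free lists of variable-size blocks, strings, and lists threaded through arrays. It contains both the bounded-treewidth fragment of Iosif, Rogalewicz and \v{S}im\'a\v{c}ek and the system with arrays and lists of Kimura and Tatsuta. The main idea is to represent a counter-model by a tree of memory blocks, and to describe in Presburger arithmetic the runs of a tree automaton along blocks of symbolic length. As a second result, Hoare triples of loop-free programs with these assertions are decidable. We also show that four small extensions of the system are undecidable.
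\end{abstract}

\maketitle

\section{Introduction}

Separation logic~\cite{Reynolds} is a standard tool for proving that pointer programs are memory safe. An automatic verifier based on it writes assertions as symbolic heaps and reduces the correctness of a program to entailments between them. The data structures that it handles predictably are those for which entailment is decidable.

One line of decidability results concerns inductive definitions. After the work of Berdine et al.\ on lists~\cite{BCO}, Iosif et al.~\cite{IRS} proved decidability for user-defined predicates under three conditions, called progress, connectivity and establishment. This problem is 2EXPTIME-complete~\cite{EIP20,MPZ}, and establishment can be replaced by a restriction on equalities and disequalities~\cite{EIP21}. In these systems addresses have no arithmetic, and a node has a bounded number of fields.

A second line concerns arrays. Brotherston et al.~\cite{BGK} and Kimura and Tatsuta~\cite{KT} decided classes of entailments with an array predicate and linear arithmetic. Kimura and Tatsuta also added singly and doubly linked lists. In their system arrays and lists stand side by side: a formula mentions a fixed number of arrays, and the array predicate says nothing about contents. Su et al.~\cite{SWS} asked whether pointer arithmetic can be allowed inside inductive definitions, and gave a decision procedure for one built-in predicate.

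Programs nest the two kinds of structure. A hash table is an array of lists. A free list is a list of arrays whose sizes are stored in their headers. A node of a JSON document owns an array of further nodes. A memory pool is an array through which a list is threaded. None of these systems describes such structures. This paper introduces a system that does, called \SLNA\ (Separation Logic with Nested Arrays). Its inductive rules may use the iterated separating conjunction of Reynolds~\cite{Reynolds}, as in
\[
\pr{Table}(x)\Leftarrow\exists p\,n\,\bigl(x\mapsto(p,n)*\Sep_{i<n}\pr{Bucket}(p+i)\bigr),
\]
where $\pr{Bucket}$ may in turn depend on $\pr{Table}$. Index sets and constraints on stored integers are arbitrary Presburger formulas. A rule may also recurse to a nearby address such as $x+1$, or store such an address.

Our first main theorem (Theorem~\ref{thm:main}) states that entailment in \SLNA\ is decidable, provided that disequalities between pointers in the succedent have a free variable on one side, or that the antecedent is established. More precisely, we compute a Presburger formula that defines the values of the free variables for which the entailment holds. The decidability results of~\cite{IRS} and~\cite{EIP21}, and that of~\cite{KT} for arrays and lists, are special cases. The two sides of an entailment may cut arrays at different places and traverse the heap in different orders.

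The decision procedure rests on three ideas. First, a counter-model can be pulled apart into a tree of memory blocks, so that only boundedly many blocks keep their numerical addresses and only boundedly many pointer targets are routed through any point of the tree. Second, in such a tree the integers that \emph{any} unfolding of \emph{any} formula can use at a cell come from boundedly many cells that are fixed by the tree. So each cell can be given a finite colour that records all arithmetic tests, and satisfaction becomes a property of the coloured tree in monadic second-order logic (MSO). Third, although the correctly coloured trees need not form a regular language, the states that a tree automaton reaches on them are Presburger-definable.

Our second main theorem (Theorem~\ref{thm:hoare}) concerns the purpose for which entailment checkers are built. Hoare triples with \SLNA\ assertions are decidable for loop-free programs with pointer arithmetic, loads, stores, deallocation and allocation of blocks of symbolic size. Hence it is decidable whether given loop invariants prove a program memory safe. Finally, we show that four ways of letting integers travel further than \SLNA\ allows each make entailment undecidable (Theorem~\ref{thm:undec}).

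As related work, verifiers such as Viper~\cite{MSS} and CN~\cite{CN} support the iterated separating conjunction with the help of SMT solvers. As far as we know, no decision procedure for entailment was known that combines it with inductive predicates. Le~\cite{Le} decided satisfiability, but not entailment, for fragments with arrays and inductive predicates. Echenim and Peltier~\cite{EP} showed that adding theory constraints to the rules of~\cite{IRS} makes entailment undecidable for most theories, so the flow of data has to be restricted in some way. The logics CSL~\cite{CSL} and \textsc{Strand}~\cite{Strand} combine shapes with data, but they are not separation logics.

Our proof uses several known ideas. The encoding of unfoldings in MSO comes from~\cite{IRS}. Moving pointers to fresh addresses is the idea behind unroll collapse~\cite{BCO,KT} and the normal structures of~\cite{EIP21}, and our condition on disequalities is adapted from~\cite{EIP21}. Addresses made of a block and an offset are familiar from CompCert~\cite{LB}. Routing pointers through a tree is standard~\cite{KS,CE}. Tree automata with Presburger constraints on the children of a node were studied in~\cite{SSM}.

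Section~\ref{sec:logic} defines \SLNA. Section~\ref{sec:procedure} gives the decision procedure and the first main theorem, and Section~\ref{sec:correct} proves its correctness. Section~\ref{sec:hoare} proves the second main theorem. Section~\ref{sec:undec} treats the undecidable extensions, and Section~\ref{sec:concl} concludes.

\section{Separation Logic with Nested Arrays}\label{sec:logic}

This section defines the system \SLNA\ and illustrates it.

\subsection{Syntax of System \SLNA}

A memory cell holds a record. Its fields are divided into \emph{link} fields, \emph{buffer} fields and \emph{data} fields, and each link field is declared \emph{plain} or \emph{threading}. All fields hold natural numbers; the division only restricts the formulas.

The free variables of an entailment are called \emph{global}. They form a finite set $\Glob$, which includes $\nil$. They may be used both as addresses and as integers, and they may occur in rules. We sometimes write a term over $\Glob$ in place of a global variable. This abbreviates a new global variable that the antecedent equates with the term.

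Each predicate symbol has a \emph{rank} $d\ge0$ and is written $P(x,\vec y;\nu)$. Here $x$ is the address of the first cell, $\vec y$ are further pointers, and
\[
\nu=(\vec n_1,i_1,\dots,\vec n_d,i_d)
\]
are integer parameters, where each $\vec n_j$ has one variable for each data field. Intuitively, $x$ lies inside $d$ nested arrays, $\vec n_j$ is the data of the cell that owns the $j$-th array, and $i_j$ is the index in that array. For an integer $k$, we write $\nu+k$ for $\nu$ with $i_d$ replaced by $i_d+k$.

\begin{defi}\label{def:rule}
A \emph{rule} of rank $d$ has the form
\[
P(x,\vec y;\nu)\Leftarrow\exists\vec z\,\vec p\,\vec n\,
\bigl(\Pi\land\Theta\land x\mapsto(\vec t;\vec p;\vec n)*\sigma_1*\dots*\sigma_r\bigr),
\]
where the parameters and bound variables are distinct, and $\vec t$, $\vec p$, $\vec n$ fill the link, buffer and data fields. The \emph{link variables} are $\vec y$, $\vec z$, and also $x$ if $d=0$. A \emph{link term} is a link variable or a global variable. We require the following.
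\begin{enumerate}[label=(R\arabic*)]
\item $\Pi$ is a Presburger formula in $\nu$, $\vec n$ and $\Glob$.
\item $\Theta$ is a conjunction of equalities and disequalities. Each compares two link terms, or $x$ with a global variable, or one of $\vec p$ with a global variable. The last form is allowed only if the rule is \emph{anchored}, which means that $\Theta$ contains $x=c$ for some $c\in\Glob$.
\item Each entry of $\vec t$ is a link term or, in a threading field only, an \emph{offset term} $x+k$.
\item Each $\sigma_j$ has one of the following forms, where $\vec t\,'$ are link terms.
\begin{itemize}
\item A \emph{call} $Q(t,\vec t\,')$, where $Q$ has rank $0$, and $t$ is a global variable or a link term among $\vec t$.
\item An \emph{iteration} $\Sep_{i:G}Q(g+i,\vec t\,';\nu,\vec n,i)$, where $Q$ has rank $d+1$ and the \emph{guard} $G$ is a Presburger formula in $\nu$, $\vec n$, $i$ and $\Glob$. The \emph{base} $g$ is one of $\vec p$, or $x$ if $d=0$, or a global variable if the rule is anchored.
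\item A \emph{step} $Q(x+k,\vec t\,';\nu+k)$, where $d\ge1$ and $Q$ has rank $d$.
\end{itemize}
\item A \emph{header predicate} is one that has a rule containing an iteration with base $x$. In a call of a header predicate, $t$ is a global variable or the entry of a plain field.
\end{enumerate}
In offset terms and steps, $k$ is an integer constant. It may be negative only if $d\ge1$ and $\Pi$ has the conjunct $i_d+k\ge0$.
\end{defi}

A predicate is defined by finitely many rules, and recursion is unrestricted. The point of the definition is that a stored integer is passed into the arrays that its cell owns, but is never passed along a call.

A \emph{symbolic heap} has the form $\exists\vec z\,(\Pi\land\Theta\land\sigma_1*\dots*\sigma_r)$, possibly with a further separating conjunct $\True$. Its link terms are $\vec z$ and the global variables. The formula $\Pi$ is a Presburger formula in $\Glob$, and $\Theta$ compares link terms. Each $\sigma_j$ is one of the following:
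\begin{itemize}
\item a call $Q(t,\vec t\,')$, where $t$ is a link term, and is global if $Q$ is a header predicate;
\item an iteration $\Sep_{i:G}Q(c+i,\vec t\,';\vec0,i)$, where $c\in\Glob$, $Q$ has rank $1$, and $G$ is a Presburger formula in $i$ and $\Glob$.
\end{itemize}
For $r=0$ the spatial part is $\pr{Emp}$. A points-to atom in a symbolic heap is expressed by a call of a predicate with one rule.

An \emph{entailment} has the form $\varphi\vdash\psi_1,\dots,\psi_m$, where the antecedent $\varphi$ contains neither $\True$ nor a prefix $\exists\vec z$. The second requirement loses nothing, since these variables can be made global.

\subsection{Semantics of System \SLNA}

We use the usual flat memory model. A \emph{store} is a map $s:\Glob\to\N$ with $s(\nil)=0$. We call the numbers $s(c)$ \emph{global values}. A \emph{heap} $h$ is a finite partial map from $\N\setminus\{0\}$ to records, and the elements of $\Dom(h)$ are its \emph{cells}. The connectives have their usual meaning, and $\True$ holds in every heap. The formula $\Sep_{i:G}F$ holds if finitely many $i\in\N$ satisfy $G$, and the heap splits into parts, one for each such $i$, that satisfy the corresponding instances of $F$. Predicates denote the least solution of their rules. An entailment \emph{holds at} $s$ if every $h$ with $s,h\models\varphi$ satisfies some $\psi_j$. It is \emph{valid} if it holds at every store.

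By unfolding the rules, $s,h\models\chi$ holds if and only if $\chi$ has a derivation in the following sense.

\begin{defi}
A \emph{derivation} of a symbolic heap $\chi$ in $(s,h)$ is a finite tree. Its root carries $\chi$, every other node carries a rule, and each node assigns values to the parameters and bound variables of its formula, so that the following hold.
\begin{enumerate}
\item $\Pi$ and $\Theta$ are true at every node.
\item A node has one child for each call, for each step, and for each index of each iteration. The child carries a rule of the predicate in question, and its parameters have the values of the arguments.
\item The values of $x$ at the nodes other than the root are distinct cells, which hold the records given by the points-to atoms. They exhaust $\Dom(h)$ unless $\chi$ contains $\True$.
\end{enumerate}
\end{defi}

We identify a node with its cell, and the root with the address $0$. At a node of rank $d\ge1$ we have
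\begin{equation}\label{eq:index}
x=\beta+i_d,
\end{equation}
where $\beta$ is the value of the base of the last iteration above the node. Indeed, an iteration establishes this equation and a step preserves it.

\subsection{Examples}

We name the fields, and omit quantifier prefixes, unconstrained fields and unused integer parameters. Let $\pr{Any}$ be the predicate of rank $1$ whose only rule allocates $x$ with arbitrary contents.

\begin{exa}\label{ex:table}
Hash tables of any size whose items are again hash tables:
\begin{align*}
\pr{Table}(x)&\Leftarrow n\ge1\land x\mapsto(\fd{buf}{:}\,p,\fd{val}{:}\,n)*\Sep_{i<n}\pr{Bucket}(p+i),\\
\pr{Bucket}(x)&\Leftarrow x\mapsto(\fd{next}{:}\,\nil),\\
\pr{Bucket}(x)&\Leftarrow x\mapsto(\fd{next}{:}\,z)*\pr{Entry}(z),\\
\pr{Entry}(x)&\Leftarrow x\mapsto(\fd{next}{:}\,\nil,\fd{item}{:}\,z')*\pr{Table}(z'),\\
\pr{Entry}(x)&\Leftarrow x\mapsto(\fd{next}{:}\,z,\fd{item}{:}\,z')*\pr{Table}(z')*\pr{Entry}(z).
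\end{align*}
Trees of unbounded fan-out, with or without parent pointers, are similar. Rank $2$ describes a matrix stored as an array of pointers to rows of a common length.
\end{exa}

\begin{exa}
A free list of blocks with size headers is a header predicate:
\begin{align*}
\pr{Free}(x,y)&\Leftarrow x\mapsto(\fd{next}{:}\,y,\fd{val}{:}\,n)*\Sep_{1\le i\le n}\pr{Any}(x+i),\\
\pr{Free}(x,y)&\Leftarrow x\mapsto(\fd{next}{:}\,z,\fd{val}{:}\,n)*\Sep_{1\le i\le n}\pr{Any}(x+i)*\pr{Free}(z,y).
\end{align*}
\end{exa}

\begin{exa}
Steps describe a null-terminated string whose length is stored nowhere, but is less than a bound $n$ stored in its owner:
\begin{align*}
\pr{Str}(x;n,i)&\Leftarrow n'=0\land i<n\land x\mapsto(\fd{val}{:}\,n'),\\
\pr{Str}(x;n,i)&\Leftarrow n'\ne0\land x\mapsto(\fd{val}{:}\,n')*\pr{Str}(x+1;n,i+1).
\end{align*}
\end{exa}

\begin{exa}\label{ex:pool}
Let $\fd{thr}$ be a threading field, and let
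\begin{align*}
\pr{Slot}(x)&\Leftarrow x\mapsto(\fd{thr}{:}\,x+1),\\
\pr{ls}^+(x,y)&\Leftarrow x\mapsto(\fd{thr}{:}\,y),\qquad
\pr{ls}^+(x,y)\Leftarrow x\mapsto(\fd{thr}{:}\,z)*\pr{ls}^+(z,y).
\end{align*}
The valid entailment $e\ge1\land\Sep_{i<e}\pr{Slot}(c+i)\vdash\pr{ls}^+(c,c+e)$ says that an initialized memory pool is a list.
\end{exa}

\section{Decision Procedure for \SLNA}\label{sec:procedure}

This section introduces layouts, which are the trees on which the procedure works, and states the first main theorem. We fix an entailment $\varphi\vdash\psi_1,\dots,\psi_m$ with its rules. Let $B$ be the number of buffer fields and $D$ the largest rank. Let $C$ bound the absolute values of the constants $k$ in offset terms and steps. Let $V$ bound the number of link variables plus the number of atoms $\sigma_j$ in any rule.

\subsection{Block Heaps}

In a heap, two arrays may be adjacent by accident, and a dangling pointer may hit any cell. To remove such accidents we use a larger address space.

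A \emph{block address} is a pair $(b,o)\in\N^2$ of a \emph{block} $b$ and an \emph{offset} $o$. The address $(b,0)$ is the \emph{start} of $b$. We put $(b,o)+k=(b,o+k)$ and identify $o\in\N$ with $(0,o)$. A \emph{block heap} is defined like a heap, except that its cells and the values of its link and buffer fields are block addresses. Stores are unchanged, so global values lie in block $0$. Derivations in a block heap are defined as before, with $x$, the link variables and $\vec p$ ranging over block addresses. By~\eqref{eq:index}, a negative constant $k$ never produces a negative offset.

\subsection{Layouts}

The following definitions depend on two numbers $M\ge|\Glob|$ and $K$, which are chosen in Section~\ref{sec:construction}.

A \emph{skeleton} is a finite labelled tree. Its edges have the directions $\fd{succ}$, $\fd{buf}_f$ for each buffer field $f$, and $\fd{sub}_1,\dots,\fd{sub}_K$. Its vertices are called \emph{positions}, and each has at most one child in each direction. We regard the maximal $\fd{succ}$-paths as blocks, with the root in block $0$, so that positions are block addresses.

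A block entered by a $\fd{buf}$-edge is a \emph{buffer block}, and the parent of its start is its \emph{owner}. A block entered by a $\fd{sub}$-edge is a \emph{node block}. The \emph{depth} of a buffer block is one more than the depth of the block of its owner. All other blocks have depth $0$.

Every position has $K$ \emph{registers}, which serve to route pointers. The label of a position gives the following finite information:
\begin{itemize}
\item whether the position is allocated;
\item which of the \emph{marks} $1,\dots,M$ it bears;
\item a mark for each buffer field, used only in (W4) below;
\item its \emph{own} register, a register for each link field, and a partial injection from its registers to those of its parent.
\end{itemize}
A position that bears a mark is a \emph{landmark}. We identify $\Glob$ with the first $|\Glob|$ marks. The link field $f$ of $u$ \emph{points to} $v$ if the register of $f$ at $u$ is connected to the own register of $v$ by the injections and their inverses.

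\begin{defi}
A skeleton is \emph{well formed} if the following hold.
\begin{enumerate}[label=(W\arabic*)]
\item Each mark is borne by exactly one position, which lies in block $0$. The root bears $\nil$ and is not allocated.
\item Every block has depth at most $D+1$.
\item Each link field of an allocated position points to exactly one position, called its value. The value of a plain field is a start or a landmark.
\item Let $u$ be allocated and let $f$ be a buffer field. If $u$ has a $\fd{buf}_f$-child, this child is the value of $f$. Otherwise $u$ is a landmark, and the value of $f$ is the bearer of the mark given for $f$.
\end{enumerate}
A \emph{layout} is a well-formed skeleton together with a tuple $\dat(u)$ of values of the data fields for every position $u$, where $\dat(u)=\vec0$ if $u$ is not allocated.
\end{defi}

Well-formedness is expressible in MSO. A layout determines a block heap, whose cells are the allocated positions. It also determines a store, which maps $c$ to the offset of the bearer of $c$. We write $\off(u)$ for the offset of $u$.

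For each block $b$ we define a list $\Vis(b)$ of \emph{visible} positions.
\begin{itemize}
\item $\Vis(0)$ lists the bearers of the marks $1,\dots,M$.
\item For a node block $b$, it is $\Vis(0)$ followed by the start of $b$.
\item For a buffer block $b$ whose owner $w$ lies in $b'$, it is $\Vis(b')$ followed by $w$ and the start of $b$.
\end{itemize}
By (W2) these lists have length at most $M+2D+3$. The \emph{view} of a position $u$ in block $b$ is $\Vis(b)$ followed by $u$. The \emph{environment} of $u$ is the tuple of the offsets and data of its view, padded with zeros to a fixed length.

For a guard $G$ let $G^>$ be $\exists i'(i'>i\land G[i:=i'])$. A \emph{test} is obtained from a formula $\Pi$, $G$ or $G^>$ of the entailment or its rules by replacing each free variable by an entry of the environment or by the truncated difference of two entries. There are finitely many tests. The \emph{colour} of $u$ is the set of tests that are true at $u$. The \emph{coloured skeleton} of a layout is its skeleton with the colours added to the labels. It is a tree over a finite alphabet.

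For instance, in a layout of Example~\ref{ex:table} the bucket array of a table is a buffer block owned by the table cell. The entries of a bucket are node blocks hanging below it. The table cell is visible from each bucket, so the colour of a bucket tells whether its index is below the stored size.

\subsection{Decidability Theorem}

We call the entailment \emph{admissible} if one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item In the formulas $\Theta$ of the succedent and of the rules that it uses, every disequality has a global variable on one side.
\item The antecedent is \emph{established}: in each of its models, the value of every link field is a cell or a global value.
\end{enumerate}
Disequalities inside $\Pi$ and inside guards are not restricted. The procedure rests on three propositions, which are proved in the next section.

\begin{prop}[Layouts Suffice]\label{prop:layout}
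Suppose the entailment is admissible. One can compute $M$ and $K$ such that, for every store $s$, the entailment fails at $s$ if and only if some layout with store $s$ satisfies $\varphi$ and none of the $\psi_j$.
\end{prop}

\begin{prop}[Translation into MSO]\label{prop:mso}
For each symbolic heap $\chi$ of the entailment one can compute an MSO sentence $\chi^\circ$ such that a layout satisfies $\chi$ if and only if its coloured skeleton satisfies $\chi^\circ$.
\end{prop}

\begin{prop}[Translation into Presburger Arithmetic]\label{prop:pa}
For each MSO sentence $\Phi$ one can compute a Presburger formula that defines the set of stores of the layouts whose coloured skeletons satisfy $\Phi$.
\end{prop}

\begin{thm}[Decidability of Entailments in \SLNA]\label{thm:main}
For every admissible entailment of \SLNA\ one can compute a Presburger formula that defines the set of stores at which it holds. In particular, validity of admissible entailments is decidable.
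\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:pa} to $\varphi^\circ\land\neg\psi_1^\circ\land\dots\land\neg\psi_m^\circ$. By Propositions~\ref{prop:layout} and~\ref{prop:mso}, the result defines the stores at which the entailment fails. Its negation is the required formula, and Presburger arithmetic is decidable.
\end{proof}

\subsection{Other Systems of Symbolic Heaps}

The rules of rank $0$ without iterations, offset terms, buffer fields and data fields are the progressing and connected rules of~\cite{IRS,EIP21}. Their establishment condition implies (b), and the restriction of~\cite{EIP21} implies (a). So Theorem~\ref{thm:main} covers both classes, and our problem is 2EXPTIME-hard by~\cite{EIP20}.

The system with arrays and lists of~\cite{KT} has two link fields. Its atom $\pr{Arr}(c,e)$ is $c\le e\land\Sep_{c+i\le e}\pr{Any}(c+i)$. Its nonempty list segments are defined as in Example~\ref{ex:pool}, and its nonempty doubly linked segments by
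\begin{align*}
\pr{dll}^+(x,y,x',y')&\Leftarrow x=x'\land x\mapsto(y,y'),\\
\pr{dll}^+(x,y,x',y')&\Leftarrow x\mapsto(z,y')*\pr{dll}^+(z,y,x',x).
\end{align*}
A case distinction on which segments are empty turns each of its entailments into finitely many entailments that satisfy (a).

Two known features are outside \SLNA. The procedures for arrays alone in~\cite{BGK,KT} allow certain existentially quantified array bounds in the succedent, whereas our bounds are computed from global variables and stored integers. The heap-list predicate of~\cite{SWS} recurses to an address computed from a stored size. Theorem~\ref{thm:undec} shows that it cannot be added to \SLNA.

\section{Correctness of Decision Procedure}\label{sec:correct}

This section proves Propositions~\ref{prop:layout}, \ref{prop:mso} and~\ref{prop:pa}. A map on addresses is applied to a record by applying it to the link and buffer fields.

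\subsection{From Block Heaps to Heaps}

We first show that blocks can be placed so far apart that the formulas cannot tell the difference.

\begin{lem}\label{lem:embed}
Let $H$ be a block heap with $s,H\models\varphi$. There is a heap $h$ with $s,h\models\varphi$ such that $s,h\models\psi_j$ implies $s,H\models\psi_j$ for each $j$. It is obtained from $H$ by an injective renaming of addresses that fixes the global values.
\end{lem}

\begin{proof}
We bound the indices first. Let $Z_0$ contain only the empty tuple. Let $Z_{d+1}$ consist of the tuples $(\nu,\vec n,j)$ such that $\nu\in Z_d$, $\vec n$ is $\vec0$ or the data of a cell of $H$, and $j\le i+C\cdot|\Dom(H)|$ for some $i$ in a finite set defined by a guard at $s,\nu,\vec n$. Each $Z_d$ is finite. Consider any derivation with store $s$ in a renamed copy of $H$. A chain of steps in it has length at most $|\Dom(H)|$, so by induction on $d$ the integer parameters at nodes of rank $d$ lie in $Z_d$. Let $W$ bound all entries of $Z_0,\dots,Z_D$.

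Fix a derivation of $\varphi$ in $(s,H)$. Choose $L$ greater than $o+W+C$ for every offset $o$ that occurs in this derivation, in $H$ or in $s$. The map $\iota(b,o)=bL+o$ is a bijection from the block addresses with $o<L$ onto $\N$, and it fixes the global values. Let $h$ be the image of $H$. Then $\iota$ maps the fixed derivation to one in $(s,h)$.

Conversely, take a derivation of $\psi_j$ in $(s,h)$ and apply $\iota^{-1}$ to the values of $x$, the link variables and $\vec p$. Equalities and disequalities are preserved. By~\eqref{eq:index}, every sum formed in the derivation equals $\beta+j'$, where $0\le j'\le W+C$ and $\beta$ is a cell, the value of a buffer field or a global value. By the choice of $L$ we have $\iota^{-1}(\beta+j')=\iota^{-1}(\beta)+j'$. So we obtain a derivation in $(s,H)$.
\end{proof}

Next we consider maps that may identify addresses. Given $s$, a \emph{projection} from a block heap $H$ to a heap $h$ is a map $\pi$ from block addresses to $\N$ with the following properties.
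\begin{enumerate}[label=(P\arabic*)]
\item $\pi(a+1)=\pi(a)+1$ for all $a$, and $\pi$ is the identity on block $0$.
\item $\pi$ maps $\Dom(H)$ bijectively onto $\Dom(h)$, and $h(\pi(a))=\pi(H(a))$.
\item If $a$ is a cell or the value of a link field, and $\pi(a)$ is a global value, then $a=\pi(a)$.
\item If a cell is a global value, then the values of its buffer fields lie in block $0$.
\end{enumerate}

\begin{lem}\label{lem:project}
Suppose the entailment is admissible, $s,H\models\varphi$, and $\pi$ is a projection from $H$ to $h$. Then $s,H\models\psi_j$ implies $s,h\models\psi_j$.
\end{lem}

\begin{proof}
Let $O$ consist of the cells of $H$, the values of its link fields and the global values. Take a derivation of $\psi_j$ in $(s,H)$. Apply $\pi$ to the values of $x$ and $\vec p$, and to those values of link variables that lie in $O$. Map the other values of link variables injectively to numbers outside $\pi(O)$.

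By (P1) and (P2), the passing of arguments and the points-to atoms remain correct. Equalities are preserved. A disequality between a global variable and $x$ or a link term is preserved by (P3). A comparison involving $\vec p$ occurs in an anchored rule, so by (P4) its values do not change. This settles case (a).

In case (b), the heap given by Lemma~\ref{lem:embed} is a model of $\varphi$. Hence $O$ consists only of cells and global values. By (P1)--(P3), $\pi$ is injective on $O$, so all disequalities are preserved.
\end{proof}

\subsection{Construction of Layouts}\label{sec:construction}

Put
\begin{align*}
M_0&=|\Glob|(2C+1)(1+B+D),\qquad M=|\Glob|+2M_0,\\
K&=M+2C+1+V(2M+2C+3).
\end{align*}

\begin{lem}\label{lem:unfold}
If $s,h\models\varphi$, then there is a layout with store $s$ whose block heap $H$ satisfies $\varphi$ and has a projection to $h$.
\end{lem}

\begin{proof}
Fix a derivation $\Delta$ of $\varphi$ in $(s,h)$. We keep its tree, its rules and its integers, and change its addresses. We call the original values \emph{old}.

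\medskip\noindent\textbf{Step 1: opening blocks.}
We assign \emph{new} values from the root downwards, and define $\pi$ at the same time. It is the identity on block $0$. Global variables keep their values, and parameters receive the new values of the arguments. To \emph{open} a block for a variable with old value $a$ means to take an unused block $b\ne0$, to give the variable the new value $(b,0)$, and to put $\pi(b,o)=a+o$.

At each node we open a buffer block for every variable of $\vec p$. We treat the variables of $\vec z$ in order. If one of them has the same old value as a link term that already has a new value, it receives that new value. Otherwise we open a node block for it. On blocks that are never opened, put $\pi(b,o)=o$.

By induction, $\pi$ maps new values to old values, and the following holds at every node.
\begin{enumerate}[label=(I)]
\item The new value of a link term is a global value or the start of a node block. Link terms with equal old values have equal new values.
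\end{enumerate}
Distinct nodes have distinct new addresses, because their old addresses are distinct.

Link terms never point into buffer blocks. So a cell of a buffer block is reached by an iteration of the node that opened the block, or by a step inside the block. By (I), a cell of a node block is its start reached by a call, or is reached by an iteration of the start, or by a step inside the block. This gives two facts.
\begin{enumerate}[label=(F\arabic*)]
\item The cells of a buffer block are proper descendants in $\Delta$ of its opener, and their rank is one more than that of the opener.
\item If a node block contains a cell, then its start is a cell reached by a call, and its other cells are descendants of the start.
\end{enumerate}

\medskip\noindent\textbf{Step 2: pinning blocks.}
Call a cell \emph{near} if its old address differs from some global value by at most $C$. There are at most $|\Glob|(2C+1)$ near cells. Among the blocks other than $0$, we \emph{pin} the block of each near cell and the buffer blocks that it opened. Whenever a buffer block is pinned, we also pin the block of its opener. By (F1) ranks decrease along this process, so each near cell accounts for at most $1+B+D$ blocks. Thus at most $M_0$ blocks are pinned.

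We move the pinned blocks back into block $0$, by replacing each of their addresses $a$ by $\pi(a)$. Let $H$ be the block heap described by the points-to atoms with the resulting values. The map $\pi$ still sends new values to old values, so all disequalities hold. Equalities between link terms hold by (I). An equality $x=c$ or $p=c$ with $c$ global occurs only at a near cell, where $x$ and $\vec p$ have regained their old values. So $\Delta$ is now a derivation of $\varphi$ in $(s,H)$.

The properties (P1) and (P2) are clear, and (P4) holds by pinning. For (P3), let $\pi(a)$ be a global value. If $a$ is a cell, or is stored by an offset term, then the cell in question is near, and $a$ lies in block $0$. If $a$ is stored by a link term, then $a$ is itself a global value, since no node block was opened for a variable whose old value is a global value. So $\pi$ is a projection.

As landmarks we take the global values, the former starts of the pinned blocks, and the openers of the pinned buffer blocks. They lie in block $0$, and $M$ marks suffice; spare marks go to the root. By (I), anchoring and this choice, we have a third fact.
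\begin{enumerate}[label=(F\arabic*),start=3]
\item If a call leads into block $0$, then the child is a landmark. If an iteration leads into block $0$, then the parent is a landmark.
\end{enumerate}

\medskip\noindent\textbf{Step 3: the tree.}
As positions we take a finite initial segment of block $0$ and of each unpinned opened block, large enough to contain all cells, stored addresses and landmarks. We attach each unpinned opened block $b$ to a node $\Top(b)$. A buffer block is attached to its opener, in the direction of its field. A node block is attached by a $\fd{sub}$-edge to the node that calls its start, or to its opener if it contains no cell. At most $V\le K$ node blocks are attached to one position.

By (F1) and (F2), all cells of $b$ are proper descendants of $\Top(b)$ in $\Delta$. So the attachments have no cycle, and we obtain a tree. By (F1), a cell in a block of depth $\delta$ has rank at least $\delta$, which gives (W2). The conditions (W1) and (W4) hold by the choice of landmarks. A plain field holds the value of a link term, which is a start or a landmark by (I).

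\medskip\noindent\textbf{Step 4: routing.}
For a position $v$, let $T_v$ be the smallest connected set of positions that contains $v$ and all cells that store $v$ in a link field. We claim that each position $u$ lies in at most $K$ of the sets $T_v$.

Say that a node $w$ \emph{covers} $u$ if $w=u$, or if $u$ lies on the path in the skeleton from $w$ to one of its children in $\Delta$. We count these nodes according to the kind of that child.
\begin{itemize}
\item By (F3), at most $2M$ nodes have a call or an iteration into block $0$.
\item For a step, $w$ lies in the block of $u$, within distance $C$ of $u$.
\item For a call or an iteration into a block $b\ne0$, the node $w$ is $\Top(b)$ or the start of $b$, and the path stays in $b\cup\{w\}$. So $w=u$, or $b$ is the block of $u$.
\end{itemize}
Hence at most $2M+2C+3$ nodes cover $u$.

Now let $u\in T_v$. There are at most $M$ landmarks $v$, and at most $2C+1$ positions $v$ within distance $C$ of $u$ in its block. Suppose $v$ is of neither kind. Then $u\ne v$, and $u$ lies on the path to $v$ from a cell $w$ that stores $v$ by a link variable. By (I), $v$ is the start of an unpinned node block $b$, so $u$ lies on the path from $w$ to $\Top(b)$.

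Let $S$ be the set of nodes at which $v$ is the value of a link variable. Every node of $S$ except the opener of $b$ inherits $v$ from its parent, so $S$ is connected in $\Delta$. It contains $w$ and $\Top(b)$. The paths in the skeleton that correspond to the edges of $\Delta$ inside $S$ therefore join $w$ to $\Top(b)$, and some node of $S$ covers $u$. This leaves at most $V(2M+2C+3)$ possibilities for $v$, and proves the claim.

At each position $u$, give distinct registers to the positions $v$ with $u\in T_v$. The own register is that of $u$, and the register of a link field is that of its value. Let the injection match the registers of $u$ and of its parent that belong to the same $v$. Since each $T_v$ is connected, each link field points to its value in $H$ and to nothing else. So (W3) holds, and we have the required layout.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:layout}]
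Suppose $h$ satisfies $\varphi$ and none of the $\psi_j$. The layout given by Lemma~\ref{lem:unfold} satisfies $\varphi$, and by Lemma~\ref{lem:project} it satisfies none of the $\psi_j$. The converse follows from Lemma~\ref{lem:embed}.
\end{proof}

\subsection{Translation into MSO}

Consider any derivation in the block heap of a layout, and a node $u$ of rank $d$. The path to $u$ from the nearest node of rank $0$ above it, or from the root, passes through $d$ iterations. Let $w_j$ be the node that performs the $j$-th of them, and let $\beta_j$ be the value of its base. We call $\tau=(w_1,\beta_1,\dots,w_d,\beta_d)$ the \emph{trail} of $u$. It is empty if $u$ has rank $0$ or is the root. With $w_{d+1}=u$, equation~\eqref{eq:index} shows that the integer parameters of $u$ are
\begin{equation}\label{eq:trail}
\vec n_j=\dat(w_j),\qquad i_j=\off(w_{j+1})-\off(\beta_j)\qquad(1\le j\le d).
\end{equation}
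The next lemma is the reason why finitely many colours suffice. It applies to every derivation, whether or not the derivation follows the shape of the skeleton.

\begin{lem}\label{lem:visible}
The trail of a node in block $b$ is contained in $\Vis(b)$. If a node $u$ with trail $\tau$ performs an iteration whose base $\beta$ lies in block $b'$, then $(\tau,u,\beta)$ is contained in $\Vis(b')$.
\end{lem}

\begin{proof}
We first derive the second claim for a node $u$ from the first. If $\beta$ is a $\fd{buf}$-child of $u$, it follows from the definition of $\Vis$. Suppose the base is global, or is a buffer field without such a child. Then $u$ is a landmark, by anchoring, by (W4), or because it is the root. So $u$, $\beta$ and all members of $\tau$ are landmarks. Finally, if the base is $x$, then $\tau$ is empty, $\beta=u$, and $u$ was reached by a call of a header predicate. By (R5) and (W3), $u$ is a start or a landmark, so it is visible in its own block.

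The first claim now follows by induction from the root. A call gives the empty trail, a step keeps the trail and the block, and an iteration gives the trail $(\tau,u,\beta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mso}]
The following relations are definable in MSO: $v=u+k$ for a constant $k$; $v$ is at or after $u$ in the same block; $v$ is the value of a given field of $u$; $v$ is the $j$-th member of the view of $u$.

The sentence $\chi^\circ$ guesses a set of \emph{used} positions. For each of them it guesses a rule and a trail, where the trail is given by indices into the visible list of its block. This is finite information for each position. It also guesses a position for each call in $\chi$. The \emph{nodes} are the used positions and the root, which carries $\chi$ and the empty trail.

By~\eqref{eq:trail}, the formula $\Pi$ of a node is a test at that node. Suppose a node $u$ with trail $\tau$ has an iteration with base $\beta$, and $(\tau,u,\beta)$ is visible in the block of $\beta$. Then, for each position $u'$ at or after $\beta$ in that block, $G$ and $G^>$ at the index $\off(u')-\off(\beta)$ are tests at $u'$. In each case MSO can select the right test, by finding the positions involved in the view, and can read its value from the colour. The sentence states the following.
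\begin{enumerate}
\item Used positions are allocated. Unless $\chi$ contains $\True$, allocated positions are used.
\item At each node $u$, the formula $\Pi$ holds, and so do the comparisons of $x$ and $\vec p$ with global variables. A field whose entry is $x+k$ has the value $u+k$.
\item Each node $u$, with trail $\tau$, has the following \emph{children}. For a call in a rule, the child is the landmark or the field value named by the first argument. For a call in $\chi$, it is the guessed position. For a step, it is $u+k$. For an iteration with base $\beta$, the list $(\tau,u,\beta)$ is visible in the block of $\beta$, the formula $G^>$ is false at the last position of that block, and the children are the positions at or after $\beta$ at which $G$ holds.
\item All these children exist, are used, and carry rules of the required predicates. Their trails are empty for a call, $\tau$ for a step, and $(\tau,u,\beta)$ for an iteration.
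\item Each used position is a child for exactly one pair of a node and an atom, and is reachable from the root by passing to children.
\item The link variables can be given values, as expressed below.
\end{enumerate}
For (6), form a graph whose vertices are the positions and the pairs of a node and one of its link variables. A link term at a node denotes such a pair or a landmark. Join the two sides of each equality between link terms. Join each link term stored in a field with the value of the field. Join each argument that is a link term with the corresponding parameter of each child. Join $(u,x)$ with $u$ whenever $u$ has rank $0$. Condition (6) says that no component contains two positions, and that no component contains both sides of a disequality. Each position accounts for boundedly many vertices, so this is expressible in MSO.

A derivation satisfies (1)--(6), by Lemma~\ref{lem:visible}. Conversely, suppose (1)--(6) hold. By (5) the nodes form a tree. Define the integer parameters by~\eqref{eq:trail}; by (4) they are passed correctly. The condition on $G^>$ guarantees that no index of an iteration lies beyond the end of the block, so each iteration has exactly the required children. Give each link variable the position in its component, if there is one. Give the remaining components distinct addresses that are not positions. This is a derivation of $\chi$.
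\end{proof}

\subsection{Translation into Presburger Arithmetic}

We use two classical facts. Every Presburger formula is effectively equivalent to a Boolean combination of linear inequalities and congruences. For every MSO sentence on finite labelled trees with a fixed finite set of directions, one can compute a finite bottom-up tree automaton that accepts exactly its models~\cite{TW,Doner}.

The next lemma lets us run an automaton along a block of symbolic length.

\begin{lem}\label{lem:product}
Let $\mathcal M$ be a finite monoid, and let $E(\vec v,i)$ be a function from tuples of natural numbers to $\mathcal M$, given by Presburger formulas for $E(\vec v,i)=\mu$, where $\mu\in\mathcal M$. For each $\mu$ one can compute a Presburger formula in $\vec v$ and $L$ that expresses $E(\vec v,0)E(\vec v,1)\cdots E(\vec v,L-1)=\mu$.
\end{lem}

\begin{proof}
Eliminate the quantifiers from the given formulas. Let $r$ be the number of inequalities in the result, and let $p\ge1$ be a common multiple of the moduli. For fixed $\vec v$, each inequality changes its truth value at most once as $i$ grows. So there are $0=a_0\le\dots\le a_{r+1}=L$ such that, on each interval $[a_j,a_{j+1})$, the sequence of values of $E$ is a prefix of $\omega_j\omega_j\cdots$ for some word $\omega_j\in\mathcal M^p$.

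For fixed words $\omega_0,\dots,\omega_r$, this condition is a Presburger formula in $\vec v$ and the $a_j$. The product of the first $\ell$ letters of $\omega_j\omega_j\cdots$ is an effectively ultimately periodic function of $\ell$, because $\mathcal M$ is finite. So the products over the intervals are Presburger-definable. The required formula quantifies the $a_j$ existentially, and takes the disjunction over the words and over the values of the interval products that multiply to $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pa}]
Take an automaton, with state set $\mathcal Q$, for the conjunction of $\Phi$ and well-formedness. We write $\bot$ for the state of a missing child.

The \emph{context} of a block $b$ is the tuple of offsets and data of $\Vis(b)$. Let $\gamma$ denote the context of block $0$, which is a prefix of every context. Consider a position with offset $i$ and data $\vec n$ in a block with context $\varepsilon$. Its environment is $(\varepsilon,i,\vec n)$, so its colour is a Presburger-definable function of this tuple. A buffer block that it owns has the context $(\varepsilon,i,\vec n,0,\vec n')$, and a node block attached to it has the context $(\gamma,0,\vec n')$, where $\vec n'$ is the data of the start of that block. Once the contexts are fixed, the data in different subtrees can be chosen independently.

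\medskip\noindent\textbf{Step 1: buffer blocks.}
Fix $X\subseteq\mathcal Q$. An \emph{$X$-fragment with context $\varepsilon$} is a subtree with labels and data, rooted at the start of a block other than $0$, in which every $\fd{sub}$-child is replaced by a leaf that carries a state from $X$. We require that it bears no marks, that unallocated positions have data $\vec0$, that the data of its root is the last entry of $\varepsilon$, and that no visible list is longer than $M+2D+3$. Its colours are computed from $\varepsilon$ as above. Let $R_X(\varepsilon)$ be the set of states that the automaton reaches at the roots of these fragments.

We show that $q\in R_X(\varepsilon)$ is Presburger-definable, by downward induction on the length of $\varepsilon$. Let $E_X(\varepsilon,i)$ be the binary relation on $\mathcal Q\cup\{\bot\}$ that contains $(q,q')$ if there are a label without marks, data $\vec n$, and states for the $\fd{buf}$- and $\fd{sub}$-children such that:
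\begin{itemize}
\item $\vec n=\vec0$ if the label is not allocated, and $\vec n$ is the last entry of $\varepsilon$ if $i=0$;
\item the state of each $\fd{sub}$-child lies in $X\cup\{\bot\}$;
\item the state of each $\fd{buf}$-child is $\bot$, or the longer context is within the length bound and the state lies in $R_X(\varepsilon,i,\vec n,0,\vec n')$ for some $\vec n'$;
\item with these states, the state $q'$ for the $\fd{succ}$-child, this label and the colour of $(\varepsilon,i,\vec n)$, the automaton moves to $q\in\mathcal Q$.
\end{itemize}
By the induction hypothesis, $E_X$ is a Presburger-definable function into the finite monoid of binary relations under composition. By independence of the subtrees, $q\in R_X(\varepsilon)$ holds if and only if
\begin{equation}\label{eq:sweep}
\exists L\ge1\quad(q,\bot)\in E_X(\varepsilon,0)E_X(\varepsilon,1)\cdots E_X(\varepsilon,L-1).
\end{equation}
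Lemma~\ref{lem:product} turns this into a Presburger formula.

\medskip\noindent\textbf{Step 2: node blocks.}
Put $F_\gamma(X)=\bigcup_{\vec n'}R_X(\gamma,0,\vec n')$. This is monotone in $X$. Let $Y(\gamma)$ be the set of states reached at the starts of node blocks, when the $\fd{sub}$-children are complete subtrees instead of leaves. By induction on the nesting of node blocks, $Y(\gamma)$ is the least fixed point of $F_\gamma$. Hence
\[
q\in Y(\gamma)\quad\text{iff}\quad
\bigwedge_{X\subseteq\mathcal Q\setminus\{q\}}F_\gamma(X)\not\subseteq X.
\]
The right-hand side is a finite Boolean combination of formulas from Step~1. So $Y(\gamma)=X$ is Presburger-definable for each $X$.

\medskip\noindent\textbf{Step 3: block $0$.}
Define $E_X(\gamma,i)$ as in Step~1, with two changes. The label bears exactly those marks whose offset in $\gamma$ is $i$. The condition for $i=0$ is replaced by the condition that $\vec n$ is the data given in $\gamma$ for each of these marks. Then a layout with context $\gamma$ satisfies $\Phi$ if and only if~\eqref{eq:sweep} holds for $X=Y(\gamma)$, for some accepting state $q$, and with $L$ greater than all offsets in $\gamma$. This is a Presburger formula in $\gamma$. We quantify existentially all entries of $\gamma$ except the offsets of the marks in $\Glob$.
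\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Decidability of Hoare Triples}\label{sec:hoare}

This section proves the second main theorem, by reducing Hoare triples to admissible entailments.

\subsection{Programs}

We use the memory commands of~\cite[Section~2.4]{KT}, adapted to records. Program variables $c,e$ are global variables, $t$ is a linear term, and $f$ is a field of any kind:
\begin{align*}
S::={}&c:=t\mid c:=e.f\mid e.f:=c\mid c:=\mathtt{malloc}(e)\mid\mathtt{free}(e)\\
&\mid\mathtt{assume}\ \Pi\mid S;S\mid S+S.
\end{align*}
Here $+$ is nondeterministic choice, which together with $\mathtt{assume}$ expresses conditionals. Loads, stores and $\mathtt{free}(e)$ fault if $e$ is not a cell, and $\mathtt{free}(e)$ removes this one cell. The command $\mathtt{malloc}(e)$ either returns $0$, or returns a positive address at which it allocates $e$ consecutive unused cells with arbitrary contents. Programs are untyped, so they may compute with any value that they load.

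An \emph{assertion} is a finite set of symbolic heaps, read as a disjunction. We call it \emph{safe} if it satisfies condition (a). A triple $\{A\}\,S\,\{\Psi\}$ is \emph{valid} if no execution of $S$ from a model of $A$ faults, and every final state satisfies $\Psi$.

\subsection{Overwriting a Cell}

The main point is that the effect of a store can be absorbed into the rules.

\begin{lem}\label{lem:write}
Let $\Psi$ be a safe assertion, $e$ a global variable, and $\vec v$ a record of global variables. One can compute a safe assertion $\Psi[e\leftarrow\vec v]$, with new rules, such that whenever $s(e)\in\Dom(h)$,
\[
s,h\models\Psi[e\leftarrow\vec v]\quad\text{iff}\quad s,h[s(e):=s(\vec v)]\models\Psi.
\]
\end{lem}

\begin{proof}
Write $\vec v=(\vec a;\vec b;\vec d\,)$ according to the three kinds of fields. For each predicate $P$ of rank $d$ and each $J\subseteq\{1,\dots,d\}$ we introduce a predicate $P^J$. The set $J$ records which of the enclosing iterations were performed by the cell $e$.

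Take a rule of $P$. In $\Pi$ and in the guards, replace $\vec n_j$ by $\vec d$ for $j\in J$. Let each call use $Q^\emptyset$ and each step use $Q^J$ in place of $Q$. From the result we make two rules of $P^J$.

The first rule has the additional conjunct $x\ne e$, and its iterations use $Q^J$.

The second rule has the additional conjunct $x=e$, so it is anchored, and its iterations use $Q^{J\cup\{d+1\}}$. In $\Pi$, $\Theta$, the guards and the bases, we replace $\vec p$ by $\vec b$ and $\vec n$ by $\vec d$. For each link field $f$, we add $t_f=a_f$ to $\Theta$ if $t_f$ is a link term, and add $e+k=a_f$ to $\Pi$ if $t_f$ is $x+k$. A call whose first argument was the entry of $f$ now has the first argument $a_f$. Finally we replace the link entries of the points-to atom by new bound variables. This atom now matches any record.

Both rules satisfy (R1)--(R5), and the only new disequality has a global side. Let $\Psi[e\leftarrow\vec v]$ be $\Psi$ with every predicate $Q$ replaced by $Q^\emptyset$. Its derivations in $h$ correspond node by node to the derivations of $\Psi$ in the overwritten heap. The node at $s(e)$, if there is one, uses the second rule, which tests $\vec v$ in place of the contents of the cell. The data that this node passes on is ignored in favour of $\vec d$. All other nodes use the first rule.
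\end{proof}

\subsection{Decidability Theorem for Triples}

An \emph{obligation} $\langle\Pi,G,\Psi\rangle$ consists of Presburger formulas $\Pi$ and $G(i)$ and a safe assertion $\Psi$. They may contain \emph{auxiliary} global variables, which occur neither in the program nor in the precondition. A state $(s,h)$ \emph{meets} the obligation if $s',h+h'\models\Psi$ for every extension $s'$ of $s$ to the auxiliary variables that satisfies $\Pi$, and for every heap $h'$ that is disjoint from $h$ and has the domain $\{i\mid s'\models G(i)\}$. All models of an antecedent $\varphi$ meet the obligation if and only if
\begin{equation}\label{eq:obligation}
\Pi\land\varphi*\Sep_{i:G}\pr{Any}(\nil+i)\ \vdash\ \Psi
\end{equation}
is valid. This entailment is admissible.

\begin{lem}\label{lem:wp}
For a program $S$ and a finite set $\Omega$ of obligations, one can compute a finite set $\Omega'$ of obligations such that a state meets $\Omega'$ if and only if no execution of $S$ from it faults and all final states meet $\Omega$.
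\end{lem}

\begin{proof}
We use induction on $S$. Sequencing is composition, and choice is union.

Let $\pr{Cell}(e)$ describe one cell at $e$ with arbitrary contents. Let $\pr{Diff}_f(e,c)$ describe one cell at $e$ whose field $f$ differs from $c$. It is defined by one anchored rule and is safe. For a load, a store or a deallocation at $e$, we put $\langle0=0,\ 0\ne0,\ \{\pr{Cell}(e)*\True\}\rangle$ into $\Omega'$. This obligation excludes a fault, so in these cases we may assume that $e$ is a cell.

It remains to transform each $\langle\Pi,G,\Psi\rangle\in\Omega$. Below, $c'$ and $\vec v$ are new auxiliary variables, and a prime on a formula denotes the replacement of $c$ by $c'$, also inside the rules.
\begin{itemize}
\item For $\mathtt{assume}\ \Pi_0$, take $\langle\Pi\land\Pi_0,G,\Psi\rangle$.
\item For $c:=t$, take $\langle\Pi'\land c'=t,G',\Psi'\rangle$.
\item For $c:=e.f$, take $\langle\Pi',G',\Psi'\cup\{\pr{Diff}_f(e,c')*\True\}\rangle$. The new disjunct is true unless $c'$ is the loaded value.
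\item For $e.f:=c$, let $\vec v_1$ be $\vec v$ with $c$ in field $f$. Take $\langle\Pi,G,\Psi_1\rangle$, where $\Psi_1$ consists of $\Psi[e\leftarrow\vec v_1]$ and of $\pr{Diff}_{f'}(e,v_{f'})*\True$ for all fields $f'$. One of the latter is true unless $\vec v$ is the current record at $e$, and then Lemma~\ref{lem:write} applies.
\item For $c:=\mathtt{malloc}(e)$, let $I(i)$ be $c'\le i<c'+e$. Take the obligation for $c:=0$, and
\[
\langle\Pi'\land c'\ge1\land\neg\exists i(G'\land I),\ G'\lor I,\ \Psi'\rangle.
\]
Choosing the new block and then $h'$ is the same as choosing their disjoint union.
\item For $\mathtt{free}(e)$, take
\begin{align*}
&\langle\Pi\land\neg G(e),\ G,\ \{\psi*\pr{Cell}(e)\mid\psi\in\Psi\}\rangle\quad\text{and}\\
&\langle\Pi\land G(e),\ G\land i\ne e,\ \Psi[e\leftarrow\vec v]\rangle.
\end{align*}
The first covers the heaps $h'$ that do not reuse the freed address. The second covers those that reuse it, with arbitrary contents $\vec v$.\qedhere
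\end{itemize}
\end{proof}

\begin{thm}[Decidability of Hoare Triples]\label{thm:hoare}
Validity of $\{A\}\,S\,\{\Psi\}$ is decidable, where $A$ is an assertion without $\True$ and $\Psi$ is a safe assertion.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:wp} to the obligation $\langle0=0,\ 0\ne0,\ \Psi\rangle$. The triple is valid if and only if~\eqref{eq:obligation} is valid for each resulting obligation and each $\varphi\in A$, with the bound variables of $\varphi$ made global. Theorem~\ref{thm:main} decides these entailments.
\end{proof}

Consider a program with loops, in which each loop is annotated with a safe invariant without $\True$. Cutting it at the loop heads gives finitely many loop-free triples. So it is decidable whether the invariants are inductive and prove memory safety and the postcondition. No folding, unfolding or array-splitting lemmas have to be supplied.

\section{Undecidable Extensions}\label{sec:undec}

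This section shows that the restrictions of Definition~\ref{def:rule} on the flow of integers cannot simply be dropped. The heap-list predicate of~\cite{SWS}, without its optional bound on sizes, is
\begin{align*}
\pr{hls}(x,y)::={}&(x=y\land\pr{Emp})\lor{}\\
&\exists n\,\bigl(n\ge2\land x\mapsto n*\pr{Arr}(x+1,x+n-1)*\pr{hls}(x+n,y)\bigr).
\end{align*}

\begin{thm}[Undecidability of Extensions]\label{thm:undec}
Validity of entailments satisfying \textup{(a)} becomes undecidable if \SLNA\ is extended by any one of the following:
\begin{enumerate}
\item the predicate $\pr{hls}$ in the succedent;
\item offset terms $x+n$, where $n$ is the value of a data field;
\item calls that pass the value of a data field;
\item calls of header predicates through threading fields.
\end{enumerate}
\end{thm}

\begin{proof}
It is undecidable whether a two-counter machine halts when started with both counters zero~\cite{Minsky}. We code its run by an increasing sequence, in the manner of Conway~\cite{Conway}. Let the states be $0,\dots,\ell-1$. The configuration with state $q$ and counters $r,r'$ at time $j$ has the code $2(\ell m+q)$, where $m=2^r3^{r'}5^j$.

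Suppose $a=2(\ell m+q)$ with $m\ge1$ and $q<\ell$ not the halting state. Then $F(a)$ is obtained by executing the instruction of $q$ and multiplying $m$ by $5$. Counters are tested by divisibility of $m$ by $2$ or $3$. For all other $a$ put $F(a)=a+2$. The function $F$ is Presburger-definable and maps even numbers to even numbers. We have $F(a)>a$, since $m$ is multiplied by at least $5/3$. Let $\pr{Halt}(a)$ say that $a$ is even and that $a/2$ is the halting state modulo $\ell$. Let $a_0$ be the initial code. The machine halts if and only if the orbit of $a_0$ under $F$ meets $\pr{Halt}$. In each case we give an entailment that is valid if and only if it does not.

(1) The antecedent says that $e>a_0$ is even, and consists of one iteration over the addresses $i$ with $a_0\le i<e$. The cell $i$ stores $n=0$ if $\pr{Halt}(i)$ holds, and $n=\min(F(i),e)-i$ otherwise. The succedent is $\pr{hls}(a_0,e)$. Its unfolding is forced to follow the orbit, and succeeds if and only if no point of the orbit below $e$ satisfies $\pr{Halt}$.

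(2) Use the same antecedent, with $x+n$ stored in the field $\fd{thr}$, and the succedent $\pr{ls}^+(a_0,e)*\True$. The list follows the orbit, and a halting code points to itself.

(3) Use the antecedent $P(c;a_0)$ and the empty succedent, where
\begin{align*}
P(x;n')&\Leftarrow\pr{Halt}(n')\land x\mapsto(\fd{next}{:}\,\nil),\\
P(x;n')&\Leftarrow n=F(n')\land x\mapsto(\fd{next}{:}\,z,\fd{val}{:}\,n)*P(z;n).
\end{align*}
The antecedent is satisfiable if and only if the machine halts. This is the familiar source of undecidability for inductive definitions with arithmetic~\cite{TLC}.

(4) The antecedent says that $e\ge1$, and consists of one iteration over the addresses $1,\dots,e$. Each cell stores $x+1$ in $\fd{thr}$. The first cell stores $a_0$ in $\fd{val}$, the last stores a number satisfying $\pr{Halt}$, and the other values are arbitrary. The succedent is $\pr{Err}(1)*\True$, where
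\begin{align*}
\pr{Err}(x)&\Leftarrow x\mapsto(\fd{thr}{:}\,z)*\pr{Err}(z),\\
\pr{Err}(x)&\Leftarrow x\mapsto(\fd{val}{:}\,n)*\Sep_{i=1}\pr{Bad}(x+i;n,i),\\
\pr{Bad}(x;n,i)&\Leftarrow n'\ne F(n)\land x\mapsto(\fd{val}{:}\,n').
\end{align*}
The succedent says that some value is not the $F$-image of the preceding one. So the counter-models are exactly the initial segments of the orbit that end in $\pr{Halt}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have proved that entailment is decidable for symbolic heaps in which arrays of symbolic size and user-defined inductive predicates are nested in each other, and that Hoare triples of loop-free programs are decidable for the same assertions. The proof keeps the pointer structure, which is handled by a tree automaton, apart from the arithmetic, which is handled block by block in Presburger arithmetic.

We have not determined the complexity beyond the 2EXPTIME lower bound, and the passage through MSO is not meant for implementation. The system also does not express lengths of lists, or relations between neighbouring elements such as sortedness. Finding the exact complexity, and a decidable way of adding such constraints, are left for future work.

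\end{document}
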